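\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Exceptional Torsion of Arbitrary Order in $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, let $e(G)$ be the exponent of its integral cohomology in positive degrees and let $e_{\infty}(G)$ be the exponent in all sufficiently large degrees. Adem conjectured that the two are equal. Pakianathan found a counterexample at each odd prime $p$, with $e_{\infty}=p^2$ and $e=p^3$.

It is shown here that no function of $e_{\infty}(G)$ bounds $e(G)$. For every prime $p$, including $p=2$, and every $r\geq 1$, we construct a $p$-group of nilpotency class two with $e_{\infty}=p^2$ whose integral cohomology has an element of order $p^{r+1}$ in degree $14p^r$.

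This determines all relations between the two exponents. A pair of positive integers $(a,b)$ equals $(e_{\infty}(G),e(G))$ for some finite group $G$ if and only if $a$ divides $b$ and $p^2$ divides $a$ for every prime $p$ dividing $b/a$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper $p$ is any prime; the case $p=2$ is allowed. We use \cite{Brown} as a general reference for the homology and cohomology of groups.

Let $G$ be a finite group. Its cohomological exponent $e(G)$ is the least positive integer that annihilates $H^n(G,\Z)$ for all $n>0$. Its asymptotic exponent $e_{\infty}(G)$ is the least positive integer that annihilates $H^n(G,\Z)$ for all large $n$. Thus
$$
e_{\infty}(G) \ \Big| \ e(G) \ \Big| \ |G|.
$$
The number $e(G)$ is the one that occurs in Browder's theorem on free actions \cite{Br2}. The number $e_{\infty}(G)$ is much easier to control, since it can only decrease on passing to a subgroup. Following Pakianathan and Rogers \cite{PR}, we call a class of positive degree {\bf exceptional} if it is not annihilated by $e_{\infty}(G)$.

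Adem \cite{Adem} and Henn \cite{He} proved that a $p$-group with $e_{\infty}=p$ is elementary abelian, so that $e=p$ as well. Adem conjectured, and Henn asked whether, $e(G)=e_{\infty}(G)$ for every finite group. Leary \cite{Le1}, \cite{Le2} gave bounds for $e_{\infty}$ and showed that the conjecture passes from a group to its wreath product with a cyclic group of order $p$. Pakianathan \cite{Pk}, using his work with Browder \cite{BrP}, then disproved the conjecture: for odd $p$, the kernel of $SL_2(\Z/p^3)\to SL_2(\F_p)$ has $e_{\infty}=p^2$ and $e=p^3$. Pakianathan and Rogers \cite{PR} traced the exceptional classes of this group to the Lie algebra $\mathfrak{sl}_2$ in characteristic zero, and showed that they reach at least degree $2p-2$.

These results show that exceptional classes can have large degree. They leave open how large their {\bf order} can be, and in particular whether Adem's conjecture survives as a bound for $e(G)$ in terms of $e_{\infty}(G)$. As far as we know, no counterexample among $2$-groups has appeared either. We settle both points.

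Let $\mathcal{H}_p$ be the group of upper unitriangular $3\times 3$ matrices over $\F_p$. It has exponent $p$ when $p$ is odd, and $\mathcal{H}_2$ is the dihedral group of order $8$.

\begin{thm}[Unbounded exceptional torsion]
\label{thm: main}
For every prime $p$ and every $r\geq 1$ there is a subgroup $G$ of a finite direct power of $\mathcal{H}_p$ such that $e_{\infty}(G)=p^2$, while
$$
H^{14p^r}(G,\Z)
$$
contains an element of order $p^{r+1}$.
\end{thm}

These groups have nilpotency class two. They have exponent $p$ for odd $p$ and exponent $4$ for $p=2$. By the theorem of Adem and Henn, the value $e_{\infty}=p^2$ cannot be lowered. In fact their theorem turns out to be the only constraint on the two exponents besides divisibility.

\begin{thm}[Realization of exponents]
\label{thm: pairs}
(1) For every prime $p$ and all integers $2\leq i\leq j$ there is a finite $p$-group $P$ with $e_{\infty}(P)=p^i$ and $e(P)=p^j$. \\
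(2) Let $a,b$ be positive integers. There is a finite group $G$ with $e_{\infty}(G)=a$ and $e(G)=b$ if and only if $a$ divides $b$ and $p^2$ divides $a$ for every prime $p$ dividing $b/a$.
\end{thm}

Our source of torsion is different from the one in \cite{Pk} and \cite{PR}. In the homology of a sufficiently commutative $H$-space, the $p$th power of an even degree class with $\Z/p^j$ coefficients lifts to $\Z/p^{j+1}$ coefficients. This is the classical Pontryagin power (see \cite{Th} and \cite{Br1}), and such powers are detected by divided powers in cohomology. We reproduce a finite part of this picture inside a finite group. There are four steps: \\
(1) Suppose that a mod $p$ homology class $h$ of even degree can be moved among many commuting subgroups of $G$. We show that a product of $p^r$ copies of $h$ lifts to $\Z/p^{r+1}$ coefficients. Only homologies between pairs of copies are needed, and no higher homotopies (Section~\ref{section: powers}). \\
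(2) To each cubic graph $\Gamma$ we attach a subgroup $G(\Gamma)$ of a power of $\mathcal{H}_p$. Disjoint parts of the graph give commuting subgroups (Section~\ref{section: groups}). \\
(3) We write down integral classes $\Theta_n\in H^{14n}(G(\Gamma),\Z)$, which play the role of the divided powers of $\Theta_1$ (Section~\ref{section: cocycles}). \\
(4) We find a class $h$ of degree $14$ that can be moved along the graph, and such that $\Theta_n$ is nonzero on a product of $n$ copies of $h$ (Section~\ref{section: cycles}).

For a suitable graph it follows that the order of $\Theta_{p^r}$ is a multiple of $p^{r+1}$. The two theorems are deduced in Section~\ref{section: proofs}.

Finally, in Section~\ref{section: comments} we compare Theorem~\ref{thm: main} with a recent theorem of Moravec \cite{Mo}. We also observe that Browder's inequality remains true with $e_{\infty}$ in place of $e$, which answers a question in \cite{PR}.

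\section{Exponent Theory for Finite Groups}
\label{section: exponents}

We will use the following known facts; see \cite{Adem}, \cite{Le1}, \cite{Pk} and the summary in \cite{PR}.

\begin{pro}[Basic properties of the exponents]
\label{pro: basic}
Let $H\leq G$ be finite groups. \\
(1) $e_{\infty}(H)$ divides $e_{\infty}(G)$. \\
(2) $e(G)$ divides $[G:H]\,e(H)$. \\
(3) Each of $e$ and $e_{\infty}$ takes a direct product to the least common multiple of its values on the factors, and takes a cyclic group to its order. \\
(4) If $P$ is a $p$-group and $e_{\infty}(P)$ divides $p$, then $P$ is elementary abelian (possibly trivial) and $e(P)=e_{\infty}(P)$.
\end{pro}

Part (1) holds because $H^*(H,\Z)$ is a finitely generated $H^*(G,\Z)$-module \cite{Ev}. Part (2) comes from the transfer and part (3) from the K\"unneth formula. Part (4) is the theorem of Adem and Henn; a short proof is given in \cite[Corollary 4]{Le1}.

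\begin{cor}
\label{cor: upper}
If $G$ is a subgroup of a finite direct power of $\mathcal{H}_p$, then $e_{\infty}(G)$ divides $p^2$.
\end{cor}
\begin{proof}
The group $\mathcal{H}_p$ has an elementary abelian subgroup of index $p$, so $e(\mathcal{H}_p)$ divides $p^2$ by (2) and (3). Now apply (3) and (1).
\end{proof}

\section{Commuting Families and Pontryagin Powers}
\label{section: powers}

Let $C_*(G)$ be the integral bar complex of a group $G$. For $H\leq G$ we regard $C_*(H)$ as a subcomplex of $C_*(G)$. Chains lying in subgroups that commute with each other can be multiplied by the shuffle product. This product is associative and graded commutative and satisfies the Leibniz rule (see \cite[V.5]{Brown}). It induces the Pontryagin product in homology.

\begin{defn}[Mobile classes]
Let $\Omega$ be a finite set. A {\bf commuting family} on $\Omega$ consists of subgroups $G_I\leq G$, for nonempty $I\subseteq\Omega$, such that $G_I\leq G_J$ when $I\subseteq J$ and $[G_I,G_J]=1$ when $I\cap J=\emptyset$.

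A {\bf mobile class} of degree $m$ with coefficients in $\Z/q$ is a collection of classes $h_I\in H_m(G_I,\Z/q)$ such that $h_I$ maps to $h_J$ whenever $I\subseteq J$. We write $h_i$ for $h_{\{i\}}$.
\end{defn}

Let $K_I$ be the complete graph on $I$. Its deleted product $D_I$ is the subcomplex of $(K_I)^p$ made of the cells $\sigma_1\times\dots\times\sigma_p$ in which the $\sigma_j$ are vertices or edges, no two having a vertex in common. The symmetric group $\Sigma_p$ permutes these cells freely. We need one fact about $D_I$, which is proved in the appendix.

\begin{lem}
\label{lem: deleted}
If $|I|\geq p+3$, then $D_I$ is connected and its $p$ projections to $K_I$ induce an isomorphism $H_1(D_I,\F_p)\cong H_1(K_I,\F_p)^p$.
\end{lem}

\begin{thm}[Pontryagin power of a mobile class]
\label{thm: power}
Let $q$ be a positive multiple of $p$ and let $(h_I)$ be a mobile class of even degree $m$ with coefficients in $\Z/q$. Then there are classes
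$$
\mathcal{P}_I\in H_{pm}(G_I,\Z/pq) \qquad (|I|\geq p+3)
$$
such that: \\
(1) $\mathcal{P}_I$ maps to $\mathcal{P}_J$ whenever $I\subseteq J$. \\
(2) The reduction of $\mathcal{P}_I$ mod $q$ is $h_{i_1}\cdots h_{i_p}$, for any distinct $i_1,\dots,i_p\in I$.
\end{thm}
\begin{proof}
We map a small complex $E_*(I)$ to the bar complex, and then find a canonical element of its homology.

For each vertex $i$ choose a chain $u(i)\in C_m(G_{\{i\}})$ representing $h_i$. For each edge $\sigma$, oriented from $i$ to $j$, choose $u(\sigma)\in C_{m+1}(G_{\{i,j\}})$ whose boundary is congruent to $u(j)-u(i)$ mod $q$. This is possible as the class is mobile. Extend $u$ linearly and define $u'$ by
$$
\partial u(\sigma)=u(\partial\sigma)+q\,u'(\sigma)
$$
for each vertex or edge $\sigma$. Applying $\partial$ gives $\partial u'(\sigma)=-u'(\partial\sigma)$.

Fix $I$ with $|I|\geq p+3$. Put $X=D_I/\Sigma_p$ and $Y=D_I/\Sigma_{p-1}$, where $\Sigma_{p-1}$ fixes the first coordinate. As $m$ is even, the formulas
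\begin{align*}
\Phi(\sigma_1\times\dots\times\sigma_p)&=u(\sigma_1)u(\sigma_2)\cdots u(\sigma_p),\\
\Phi'(\sigma_1\times\dots\times\sigma_p)&=u'(\sigma_1)u(\sigma_2)\cdots u(\sigma_p)
\end{align*}
define linear maps to $C_*(G_I)$ from the cellular chains of $X$ and of $Y$ respectively. Let $\tr: C_*(X)\to C_*(Y)$ be the transfer of the $p$-sheeted covering $Y\to X$. It sends a cell to the sum of the $p$ cells obtained by moving one factor to the front, with the usual Koszul signs. The Leibniz rule gives
\begin{equation}
\label{eqn: Phi}
\partial\Phi=\Phi\partial+q\,\Phi'\tr, \qquad \partial\Phi'\equiv-\Phi'\partial \pmod q.
\end{equation}
Define a chain complex by
$$
E_j(I)=C_j(X,\Z)\oplus C_{j+1}(Y,\F_p), \qquad \partial(\xi,\xi')=(\partial\xi,\ \tr\xi-\partial\xi').
$$
Since $pq$ divides $q^2$, equation (\ref{eqn: Phi}) shows that
\begin{equation}
\label{eqn: chainmap}
(\xi,\xi')\mapsto\Phi(\xi)+q\,\Phi'(\xi')
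\end{equation}
is a chain map $E_*(I)\to C_{pm+*}(G_I)\otimes\Z/pq$. It is natural for inclusions $I\subseteq J$.

The spaces $X$ and $Y$ are connected, and the transfer from $H_0(X,\Z)=\Z$ to $H_0(Y,\F_p)$ is multiplication by $p$, hence zero. So there is an exact sequence
\begin{equation}
\label{eqn: exact}
H_1(X,\Z)\xrightarrow{\tr}H_1(Y,\F_p)\to H_0(E(I))\to\Z\to 0.
\end{equation}
Let $W=H_1(K_I,\F_p)$. The sum of the $p$ projections defines a chain map $f: C_*(Y,\F_p)\to C_*(K_I,\F_p)$. This sum is invariant under all of $\Sigma_p$, so $f\circ\tr=0$. Hence $(\xi,\xi')\mapsto f(\xi')$ induces a homomorphism $\bar f: H_0(E(I))\to W$.

By Lemma~\ref{lem: deleted}, and since $(p-1)!$ is prime to $p$, we have
$$
H_1(Y,\F_p)=(W^p)_{\Sigma_{p-1}}=W\oplus W.
$$
Here $(\lambda_1,\dots,\lambda_p)$ corresponds to $(\lambda_1,\lambda_2+\dots+\lambda_p)$, and $f$ adds the two components. The image in $H_1(X,\F_p)$ of $(\lambda,0,\dots,0)$ has transfer $(\lambda,(p-1)\lambda)=(\lambda,-\lambda)$. Every class in $H_1(X,\F_p)$ lifts to an integral class. Thus the image of the first map in (\ref{eqn: exact}) is exactly the kernel of $f$, and $f$ maps the cokernel isomorphically onto $W$.

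It follows that there is a {\bf unique} element of $H_0(E(I))$ that maps to $1\in\Z$ and is killed by $\bar f$. Let $\mathcal{P}_I$ be its image under (\ref{eqn: chainmap}). Both defining conditions are preserved under $I\subseteq J$, which proves (1). Modulo $q$, the class $\mathcal{P}_I$ is represented by $\Phi(\xi)$, where the $0$-chain $\xi$ is homologous to every vertex of $X$. This proves (2).
\end{proof}

Property (1) allows us to iterate the construction.

\begin{cor}[Iterated powers]
\label{cor: iterate}
Let $|\Omega|=(p+3)^r$ and $n=p^r$. Let $(h_I)$ be a mobile class on $\Omega$ of even degree $m$ with coefficients in $\F_p$. Then there are distinct $i_1,\dots,i_n\in\Omega$ such that $h_{i_1}\cdots h_{i_n}$ is the reduction of a class in $H_{mn}(G,\Z/p^{r+1})$.
\end{cor}
\begin{proof}
Divide $\Omega$ into blocks of size $p+3$. The subgroups $G_I$, for $I$ a union of blocks, form a commuting family on the set of blocks. By Theorem~\ref{thm: power}, the $\mathcal{P}_I$ form a mobile class for this family, of degree $pm$ and with coefficients in $\Z/p^2$. Repeat until only one block remains, and use property (2) at each of the $r$ stages.
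\end{proof}

\section{The $p$-groups $G(\Gamma)$}
\label{section: groups}

In this section and the next two, $\Gamma$ is a finite simple graph in which every vertex lies on exactly three edges.

\subsection{Letters, states and moves}

For each vertex $v$ take twelve {\bf letters} $v_0,\dots,v_{11}$, with subscripts read mod $12$. Label the three edges at $v$ by $0,4,8$ in any order. To an edge $vw$ with label $\alpha$ at $v$ and label $\gamma$ at $w$ we attach the word
$$
v_{\alpha}\,v_{\alpha+1}\cdots v_{\alpha+11}\ \ast\ast\cdots\ast\ \ w_{\gamma+11}\cdots w_{\gamma+1}\,w_{\gamma}.
$$
The stars stand for new letters, called {\bf inner letters}, each of which is used once and in one word only. Their number is chosen between $13$ and $25$ so that the positions of $v_0$ and $w_0$ differ by a multiple of $13$. The letters whose positions are congruent mod $13$ to that of $v_0$ are called {\bf special}, and the rest {\bf ordinary}. This is consistent between words, as $v_0$ is the only special letter among $v_0,\dots,v_{11}$.

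A {\bf state} is a set of $12$ consecutive letters of a word, and a {\bf move} is a set of $13$ consecutive letters. We write $\Lambda(s)$ and $\Lambda(c)$ for the sets of letters of a state $s$ and a move $c$. A move joins two states, its first twelve and its last twelve letters. We identify the state $\{v_0,\dots,v_{11}\}$ with $v$. The states and moves are then the vertices and edges of a subdivision $\widetilde\Gamma$ of $\Gamma$.

We write $c\ni s$ if $s$ is an end of $c$, and then $k(s,c)$ denotes the letter of $c$ that is not in $s$. We say that $s$ {\bf holds} the letters of $\Lambda(s)$. It {\bf touches} these letters and also the letters $k(s,c)$ for $c\ni s$. The following facts are clear from the definitions: \\
(1) Each move contains exactly one special letter, and each state at most one. \\
(2) Every state that is not a vertex of $\Gamma$ holds an inner letter. \\
(3) If $v$ is a vertex, the three letters $k(v,c)$ are inner and ordinary. Distinct vertices touch no common letter.

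\begin{defn}
Two states {\bf conflict} if they hold at least two ordinary letters in common. A set of states is {\bf admissible} if no two of its members conflict.
\end{defn}

For example, the two ends of a move conflict, and any set of vertices of $\Gamma$ is admissible. The next lemma is the reason for using three cyclically shifted orders at each vertex.

\begin{lem}[Two sides]
\label{lem: sides}
For each letter $k$, the states that touch $k$ can be divided into two classes so that any two states in the same class conflict.
\end{lem}
\begin{proof}
An inner letter is touched by $14$ consecutive states of its word. The first seven of them hold six letters in common, and so do the last seven.

Now let $k$ be one of $v_{\alpha},\dots,v_{\alpha+3}$, where $\alpha\in\{0,4,8\}$. Let the first class consist of the states that touch $k$ and hold the two ordinary letters $v_{\alpha+6}$ and $v_{\alpha+7}$. Read the three words at $v$ starting from $v$. In the words beginning with $v_{\alpha}$ and $v_{\alpha+8}$, these two letters come after $k$, so all states of these words that touch $k$ are in the first class. In the word beginning with $v_{\alpha+4}$, the two letters are in positions $3$ and $4$. So each remaining state that touches $k$ occupies positions $t+1,\dots,t+12$ of this word for some $3\leq t\leq 12$. All such states hold the letters in positions $13$, $14$ and $15$, of which at least two are ordinary.
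\end{proof}

We fix such a division for each $k$ and call the two classes the {\bf sides} of $k$.

Fix also a total order on the letters. Whenever symbols $x_k$ are indexed by letters, $x_{\Lambda}$ denotes the product of the $x_k$ for $k\in\Lambda$, taken in this order. For each move $c$, with ends $s$ and $s'$, choose signs $\varepsilon(s,c),\varepsilon(s',c)\in\{\pm1\}$ so that
\begin{equation}
\label{eqn: signs}
\varepsilon(s,c)\,x_{k(s,c)}\,x_{\Lambda(s)}+\varepsilon(s',c)\,x_{k(s',c)}\,x_{\Lambda(s')}=0
\end{equation}
in the exterior algebra over $\Z$ on the $x_k$. We abbreviate $\varepsilon(s,c)x_{k(s,c)}$ to $x_{s,c}$, and define $a_{s,c}$ and $\chi_{s,c}$ below in the same way.

\subsection{The groups}

Let $A$ and $B$ be the direct sums of the cyclic groups in the following table. We write $A$ additively and $B$ multiplicatively. The last column names the coefficient of the generator, reduced mod $p$.

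\begin{center}
\begin{tabular}{c|c|l|l|c}
Group & Generator & Indexed by & Order & Coordinate \\
\hline
$A$ & $a_k$ & special letters & $p$ & $\chi_k$ \\
$A$ & $a_k$ & ordinary letters & $p$, or $4$ if $p=2$ & $\chi_k$ \\
$A$ & $z_s$ & states & $p$ & $\zeta_s$ \\
$A$ & $z_{s,c}$ & pairs with $c\ni s$ & $p$ & $\zeta_{s,c}$ \\
$B$ & $b_s$ & states & $p$ & $\psi_s$ \\
$B$ & $b_c$ & moves & $p$ & $\psi_c$ \\
\end{tabular}
\end{center}

Let $B$ act on $A$ by the rules
\begin{equation}
\label{eqn: action}
b_c\cdot a_{s,c}=a_{s,c}+z_{s,c}, \qquad b_s\cdot a_{s,c}=a_{s,c}+z_s-z_{s,c} \qquad (c\ni s).
\end{equation}
Thus $b_c$ changes two generators of $A$, one for each end of $c$, and $b_s$ changes one generator for each move at $s$. Each fixes all the other generators. If $Z$ is the span of the $z_s$ and $z_{s,c}$, then these automorphisms are trivial on $Z$ and on $A/Z$. They therefore lie in the elementary abelian group $\Hom(A/Z,Z)$, and the action is well defined. We set
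$$
G=G(\Gamma)=A\rtimes B.
$$
Note that $G/Z$ is the direct product of $B$ and the groups $\langle a_k\rangle$.

\begin{pro}[Structure of $G(\Gamma)$]
\label{pro: structure}
(1) $G$ embeds in a finite direct power of $\mathcal{H}_p$. \\
(2) For a state $s$ let $Q_s=\prod_{c\ni s}\big(\langle b_c\rangle\times\langle a_{s,c}\rangle\big)$, and let $\widetilde Q_s$ be the central extension of $Q_s$ by $\Z/p$ given by the nonzero class
$$
\alpha_s=\sum_{c\ni s}\psi_c\,\chi_{s,c}\in H^2(Q_s,\F_p).
$$
The projection $G\to Q_s$ lifts to a homomorphism $G\to\widetilde Q_s$ which sends $z_s$ to a generator of $\Z/p$. It kills $z_{s'}$ for $s'\neq s$, and kills $a_k$ unless $k$ is one of the letters $k(s,c)$.
\end{pro}
\begin{proof}
Multiplication in $G$ is given by $(a,b)(a',b')=(a+b\cdot a',bb')$. The coordinates $\chi_k,\psi_s,\psi_c$ are homomorphisms $G\to\F_p$, and (\ref{eqn: action}) gives
\begin{align*}
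\zeta_{s,c}(gg')&=\zeta_{s,c}(g)+\zeta_{s,c}(g')+(\psi_c-\psi_s)(g)\cdot\chi_{s,c}(g'),\\
\zeta_s(gg')&=\zeta_s(g)+\zeta_s(g')+\psi_s(g)\cdot\Big(\sum_{c\ni s}\chi_{s,c}\Big)(g').
\end{align*}
Each line is the rule for multiplying unitriangular $3\times3$ matrices. So each defines a homomorphism $G\to\mathcal{H}_p$, and together these are injective on $Z$. The cyclic factors of $G/Z$ also embed in $\mathcal{H}_p$. This proves (1).

The sum $\zeta=\zeta_s+\sum_{c\ni s}\zeta_{s,c}$ satisfies
$$
\zeta(gg')=\zeta(g)+\zeta(g')+\sum_{c\ni s}\psi_c(g)\chi_{s,c}(g').
$$
Hence $\zeta$ and the projection to $Q_s$ define the homomorphism in (2).
\end{proof}

For a vertex $v$ of $\Gamma$ let $V_v=\langle z_v,a_{v_0},\dots,a_{v_{11}}\rangle$, and let $V=\prod_v V_v\leq A$. All pairings between homology and cohomology will be computed on this abelian subgroup.

\section{Construction of the Integral Classes $\Theta_n$}
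\label{section: cocycles}

Let $\beta_{\Z}$ denote the Bockstein from mod $p$ cohomology to integral cohomology. The goal of this section is the following.

\begin{thm}[Divided power classes]
\label{thm: Theta}
There are scalars $\lambda_v\in\F_p^{\times}$ and classes $\Theta_n\in H^{14n}(G,\Z)$, $n\geq1$, with the following property. If
$$
\theta_v=\beta_{\Z}\big(\lambda_v\,\zeta_v\,\chi_{\Lambda(v)}\big)\in H^{14}(V_v,\Z),
$$
then the restriction of $\Theta_n$ to $V$ is the $n$th elementary symmetric function of the classes $\theta_v$.
\end{thm}

\subsection{Resolutions}

By a {\bf resolution} for a finite group $P$ we mean a cochain complex $R^0\to R^1\to\cdots$ of $\Z P$-lattices, with an invariant cocycle $1\in R^0$, such that $\Z\to R$ is an isomorphism on cohomology. An invariant cocycle of $R$ determines a class in $H^*(P,\Z)$, and similarly mod $p$. This is compatible with restriction, with Bocksteins and with equivariant chain maps that preserve $1$. Tensor products of cocycles give cup products. If $R$ is free over $\Z P$, then $R^P$ and $R^P\otimes\F_p$ compute the integral and mod $p$ cohomology of $P$.

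The standard example is the complex $R(P)$ of functions $P^{j+1}\to\Z$, $j\geq0$. It is free over $\Z P$ and has an equivariant cup product with unit $1$. Let $\rho: R(P)\to\Z$ be evaluation at the identity in degree $0$, and zero in positive degrees. This is a chain map preserving $1$, though it is not $P$-equivariant.

Suppose that $P$ is cyclic and $\chi: P\to\F_p$ is onto. Define $x\in R(P)^1$ by letting $x(g_0,g_1)\in\{0,\dots,p-1\}$ be congruent to $\chi(g_1)-\chi(g_0)$. Then $x$ is invariant, it represents $\chi$ mod $p$, and
$$
dx=py
$$
for an invariant cocycle $y$. Both $x$ and $y$ take the value $1$ somewhere.

\begin{lem}[A corrected cup product]
\label{lem: product}
Suppose that $\chi^2=0$ in $H^2(P,\F_p)$. Then there is an equivariant chain map $\mu: R(P)\otimes R(P)\to R(P)$, having $1$ as a two-sided unit, such that
$$
\mu(x\otimes x)=0, \qquad \mu(x\otimes y)=\mu(y\otimes x).
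$$
\end{lem}
\begin{proof}
Write $R=R(P)$. By hypothesis $x\cup x=d\xi+p\xi'$ for invariant $\xi\in R^1$ and $\xi'\in R^2$. As $R^1$ is free, $\xi=\sum_{g\in P}g\nu$ for some $\nu$. Choose a linear map $\ell: R^1\otimes R^1\to\Z$ with $\ell(x\otimes x)=1$. Then $\omega\mapsto\sum_g\ell(g^{-1}\omega)g\nu$ is an equivariant map $R^1\otimes R^1\to R^1$ sending $x\otimes x$ to $\xi$. In the same way there is an equivariant map $R^2\otimes R^1\to R^2$ sending $y\otimes x$ to $\xi'$.

Let $H: R\otimes R\to R$ be given by these two maps, and by zero in all other bidegrees. Put $\mu=\cup-dH-Hd$. This is an equivariant chain map with unit $1$. Since $d(x\otimes x)=p(y\otimes x-x\otimes y)$, we get
$$
\mu(x\otimes x)=x\cup x-d\xi-p\xi'=0.
$$
Applying $d$ and dividing by $p$ gives the second identity.
\end{proof}

The map $\mu$ need not be associative. Because of Lemma~\ref{lem: sides}, we will never have to multiply more than two elements with it.

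Now put $R_k=R(\langle a_k\rangle)$, $R_c=R(\langle b_c\rangle)$ and $R_s=R(\widetilde Q_s)$. These are resolutions for $G$, through the homomorphisms of Section~\ref{section: groups}. The coordinates $\chi_k$ and $\psi_c$ give elements $x_k,y_k\in R_k$ and $x_c,y_c\in R_c$ as above. If $k$ is ordinary then $\chi_k^2=0$, since $p$ is odd or $a_k$ has order $4$. In this case let $\mu_k$ be the product of Lemma~\ref{lem: product}. If $k$ is special let $\mu_k$ be the cup product.

An element of a tensor product of resolutions is {\bf supported} on a set of factors if it lies in the tensor product of those factors, with $1$ in all the others. Elements with disjoint supports have a product, namely their tensor product with the Koszul sign. We denote it by juxtaposition. It is associative and graded commutative and satisfies the Leibniz rule. If $\omega$ is a product of elements $x_k$ and $x_c$ from distinct factors, then $d\omega$ is divisible by $p$ and we put $\delta\omega=d\omega/p$.

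\begin{lem}
\label{lem: w}
For each state $s$ there are $G$-invariant elements $w_s$ and $w'_s$, of degrees $1$ and $2$, in $R_s\otimes\bigotimes_{c\ni s}(R_c\otimes R_{k(s,c)})$ such that
$$
dw_s=\sum_{c\ni s}x_c\,x_{s,c}+p\,w'_s.
$$
Let $\bar w_s\in R_s^1$ be obtained from $w_s$ by applying $\rho$ to all factors but $R_s$. Then $\bar w_s$ represents a nonzero element of $H^1(\langle z_s\rangle,\F_p)$.
\end{lem}
\begin{proof}
The tensor product is a free resolution for $\widetilde Q_s$. Modulo $p$, the sum $\sum x_cx_{s,c}$ represents the inflation of $\pm\alpha_s$ to $\widetilde Q_s$, which is zero. This gives $w_s$ and $w'_s$.

The $\widetilde Q_s$-invariants of the tensor product, reduced mod $p$, form a double complex, with the degree in $R_s$ as the second index. Its spectral sequence is the Lyndon--Hochschild--Serre spectral sequence of the extension $\widetilde Q_s\to Q_s$. The component of $w_s$ in bidegree $(0,1)$ represents $[\bar w_s]\in E_2^{0,1}=H^1(\langle z_s\rangle,\F_p)$. The formula for $dw_s$ says that $d_2[\bar w_s]=\pm\alpha_s$, which is nonzero.
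\end{proof}

\subsection{The cocycles}

Consider the two resolutions for $G$
$$
\mathcal{R}'=\bigotimes_k(R_k\otimes R_k)\otimes\bigotimes_cR_c\otimes\bigotimes_sR_s,
\qquad
\mathcal{R}=\bigotimes_kR_k\otimes\bigotimes_cR_c\otimes\bigotimes_sR_s.
$$
The products $\mu_k$ give an equivariant chain map $\mu:\mathcal{R}'\to\mathcal{R}$. We index the two copies of $R_k$ in $\mathcal{R}'$ by the two sides of $k$.

For a state $s$ and a move $c\ni s$, define invariant elements of $\mathcal{R}'$, of degrees $14$ and $15$, by
$$
T_s=w'_s\,x_{\Lambda(s)}-w_s\,\delta(x_{\Lambda(s)}),
\qquad
F_{s,c}=\delta(x_c\,x_{s,c}\,x_{\Lambda(s)}).
$$
In these formulas we use, for each letter $k$ touched by $s$, the copy of $R_k$ indexed by the side containing $s$. By Lemma~\ref{lem: w},
$$
d(w_s\,x_{\Lambda(s)})=\sum_{c\ni s}x_c\,x_{s,c}\,x_{\Lambda(s)}+p\,T_s.
$$
Applying $d$ and dividing by $p$, we obtain
\begin{equation}
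\label{eqn: dT}
dT_s=-\sum_{c\ni s}F_{s,c}.
\end{equation}

The elements $T_s$ and $F_{s,c}$ are supported on $R_s$, the factors $R_c$ with $c\ni s$, and one copy of $R_k$ for each letter touched by $s$. Two states that do not conflict are not the ends of a move and are never on the same side of a letter. Their supports are therefore disjoint. So for an admissible set $S$ we can form $T_S=\prod_{s\in S}T_s$, and the order of the factors does not matter. Put
$$
\widetilde\Theta_n=\sum_{S\text{ admissible},\ |S|=n}\mu(T_S)\ \in\ \mathcal{R}^G.
$$

\begin{pro}
\label{pro: cocycle}
$\widetilde\Theta_n$ is a cocycle.
\end{pro}
\begin{proof}
By (\ref{eqn: dT}), $-d\widetilde\Theta_n$ is the sum of the terms $\mu(F_{s,c}T_{S})$, where $|S|=n-1$, $s\notin S$, the set $S\cup\{s\}$ is admissible and $c\ni s$. Consider one term and let $s'$ be the other end of $c$. As $s'$ conflicts with $s$, it is not in $S$.

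\medskip
\noindent Case 1: $S\cup\{s'\}$ is admissible. \\
Then $\mu(F_{s',c}T_S)$ is also a term of the sum, and we claim that the two terms cancel. By (\ref{eqn: signs}), the elements $F_{s,c}$ and $-F_{s',c}$ are given by the same formula. They can differ only in the copy of $R_k$ that they use, for letters $k\in\Lambda(c)$. If some $u\in S$ touches $k$, then both $s$ and $s'$ are on the side opposite to $u$, so they use the same copy. If no member of $S$ touches $k$, then the choice of copy has no effect after applying $\mu$, because $1$ is a two-sided unit for $\mu_k$. This proves the claim.

\medskip
\noindent Case 2: Some $u\in S$ conflicts with $s'$. \\
We claim that the term is zero. There are two ordinary letters $k,l$ in $\Lambda(u)\cap\Lambda(c)$. Each of $F_{s,c}$ and $T_u$ has the form
$$
(x_kx_l)\,\omega+(y_kx_l-x_ky_l)\,\omega',
$$
where $\omega$ and $\omega'$ are supported away from the copies of $R_k$ and $R_l$. Between them, $s$ and $u$ use both copies of $R_k$ and both copies of $R_l$. By Lemma~\ref{lem: product}, the restriction of $\mu_k$ to the tensor square of $\Z x_k\oplus\Z y_k$ factors through the multiplication of the graded commutative ring $\Z[x_k,y_k]/(x_k^2)$. The same holds for $l$. So we may compute with $x_k,x_l$ as exterior variables and $y_k,y_l$ as polynomial variables. Then
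$$
(x_kx_l)^2=(x_kx_l)(y_kx_l-x_ky_l)=(y_kx_l-x_ky_l)^2=0,
$$
and the term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Theta}]
Let $\Theta_n$ be the class of $\widetilde\Theta_n$. The subgroup $V$ acts trivially on the factors $R_c$ and on the factors $R_k$ with $k$ inner. Applying $\rho$ to all these factors is thus a $V$-equivariant map of resolutions, and we may use it to compute the restriction of $\Theta_n$.

If a state of $S$ holds an inner letter $k$, then every term of $\mu(T_S)$ has positive degree in the factor $R_k$, and is killed. So only the sets $S$ of vertices of $\Gamma$ contribute, and all such sets are admissible. Distinct vertices touch no common letter, so the image of $\mu(T_S)$ is the product of the images of the $T_v$ for $v\in S$. The image of $T_v$ is
$$
\tfrac{1}{p}\,d\big(\bar w_v\,x_{\Lambda(v)}\big).
$$
By Proposition~\ref{pro: structure}(2), $V$ acts on $R_v$ through its projection to $\langle z_v\rangle$. By Lemma~\ref{lem: w}, $\bar w_v$ represents $\lambda_v\zeta_v$ for some $\lambda_v\neq0$. Hence the image of $T_v$ represents $\theta_v$.
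\end{proof}

\section{Computation of a Mobile Class}
\label{section: cycles}

In this section homology has coefficients in $\F_p$. We set $\iota=1$ if $p=2$ and $\iota=0$ if $p$ is odd.

Let $U$ be a $2$-connected subgraph of $\Gamma$. This means that $U$ has at least three vertices, is connected, and stays connected when any one vertex is removed. It then also stays connected when any one edge is removed. Let $\widetilde U\subseteq\widetilde\Gamma$ be its subdivision.

Let $A_U\leq A$ be generated by the elements $z_s$, $z_{s,c}$ and $a_k$, where $s$ is a state of $\widetilde U$, $c$ is any move at $s$ and $k\in\Lambda(s)$. Let $B_U\leq B$ be generated by the $b_s$ and $b_c$ for the states and moves of $\widetilde U$. Then $B_U$ preserves $A_U$, and we put
$$
G_U=A_U\rtimes B_U\leq G.
$$

\begin{lem}
\label{lem: commute}
If $U$ and $U'$ have no common vertex, then $[G_U,G_{U'}]=1$.
\end{lem}
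\begin{proof}
If $B_U$ changes $a_k$, then $k$ is a letter of a vertex of $U$ or an inner letter of an edge with an end in $U$. No state of $\widetilde U'$ holds such a letter. So $B_U$ fixes $A_{U'}$, and likewise $B_{U'}$ fixes $A_U$.
\end{proof}

We compute in the Pontryagin ring $H_*(A_U)$, on which $B_U$ acts by ring automorphisms. Write $\xi\sim\xi'$ if $\xi$ and $\xi'$ have the same image in $H_*(G_U)$. Inner automorphisms act trivially on homology, so
$$
(b-1)\xi\sim0 \qquad (b\in B_U,\ \xi\in H_*(A_U)).
$$
These are the only relations that we will use.

We use the same symbol for an element $g\in A_U$ and for its class in $H_1(A_U)$. Fix a generator of $H_2(\Z/p,\F_p)$. If $pg=0$, let $g^{[2]}\in H_2(A_U)$ be its image under the homomorphism $1\mapsto g$. The cohomology ring of $\Z/p$ gives
$$
(g+g')^{[2]}=g^{[2]}+g'^{[2]}+\iota\,gg'.
$$
For a state $s$ of $\widetilde U$ define
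$$
\tau_s=z_s\,a_{\Lambda(s)}\in H_{13}(A_U).
$$
If $s$ holds a special letter $k$, then $a_k$ has order $p$, and we also define
$$
\eta_s=z_s\,a_k^{[2]}\,a_{\Lambda(s)\setminus\{k\}}\in H_{14}(A_U).
$$

\begin{lem}[One move]
\label{lem: step}
Let $c$ be a move of $\widetilde U$ with ends $s,s'$, and let $\xi\in H_*(A_U)$. \\
(1) If $b_s$ fixes $\xi$, then $z_s\xi\sim z_{s,c}\xi$. \\
(2) If $b_c$ fixes $\xi$, then $z_{s,c}\,a_{s',c}\,\xi\sim z_{s',c}\,a_{s,c}\,\xi$. \\
(3) If $b_s$, $b_c$ and $b_{s'}$ fix $\xi$, then $\tau_s\xi\sim\pm\tau_{s'}\xi$. \\
(4) If $s$ and $s'$ both hold the special letter of $c$, then $\eta_s\sim\pm\eta_{s'}$.
\end{lem}
\begin{proof}
Parts (1) and (2) follow from the identities
\begin{align*}
(b_s-1)(a_{s,c}\,\xi)&=(z_s-z_{s,c})\,\xi,\\
(b_c-1)\big((a_{s,c}-z_{s,c})\,a_{s',c}\,\xi\big)&=(z_{s,c}\,a_{s',c}-z_{s',c}\,a_{s,c})\,\xi.
\end{align*}
Let $M=a_{\Lambda(s)\cap\Lambda(s')}$, so that $a_{\Lambda(s)}=\pm a_{s',c}M$ and $a_{\Lambda(s')}=\pm a_{s,c}M$. The element $b_s$ fixes $a_k$ for all $k\in\Lambda(s)$, the same holds for $s'$, and $b_c$ fixes the factors of $M$. So (1) and (2) give
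$$
z_s\,a_{s',c}M\xi\sim z_{s,c}\,a_{s',c}M\xi\sim z_{s',c}\,a_{s,c}M\xi\sim z_{s'}\,a_{s,c}M\xi,
$$
which is (3). For (4), take $\xi=1$ and replace the special factor $a_k$ of $M$ by $a_k^{[2]}$.
\end{proof}

Next we pass from one special letter to another. Let $k_1$ and $k_2$ be consecutive special letters in the word of an edge of $U$. The twelve letters between them form a state $s$. It has two moves $c_1,c_2$, with $k(s,c_j)=k_j$. Let $s_j$ be the other end of $c_j$. Then $s_1$ holds $k_1$ and does not touch $k_2$, while $s_2$ holds $k_2$ and does not touch $k_1$.

\begin{lem}[Change of special letter]
\label{lem: relay}
In this situation,
$$
\eta_{s_1}+\iota\,a_{k_1}\tau_{s_2}\ \sim\ \pm\big(\eta_{s_2}+\iota\,a_{k_2}\tau_{s_1}\big).
$$
\end{lem}
\begin{proof}
Put $g_j=a_{s,c_j}=\pm a_{k_j}$ and $t_j=z_{s,c_j}$. Put $L=a_{\Lambda(s)}$ and $M_j=a_{\Lambda(s)\cap\Lambda(s_j)}$, so that $L=\pm a_{s_j,c_j}M_j$. From (\ref{eqn: action}) we get
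$$
(b_{c_j}-1)\big(g_j^{[2]}a_{s_j,c_j}M_j\big)
=\big(t_j^{[2]}+\iota\,g_jt_j\big)a_{s_j,c_j}M_j+b_{c_j}\big(g_j^{[2]}z_{s_j,c_j}M_j\big).
$$
By Lemma~\ref{lem: step}(1), the last term is equivalent to $g_j^{[2]}z_{s_j}M_j=\pm\eta_{s_j}$. Hence
\begin{equation}
\label{eqn: half}
\eta_{s_j}\sim\pm\big(t_j^{[2]}+\iota\,g_jt_j\big)L \qquad (j=1,2).
\end{equation}

\noindent Case 1: $p$ is odd. \\
We have $(b_s-1)(g_j^{[2]}L)=(z_s^{[2]}-t_j^{[2]})L$. So by (\ref{eqn: half}), both $\eta_{s_1}$ and $\eta_{s_2}$ are equivalent to $\pm z_s^{[2]}L$.

\medskip
\noindent Case 2: $p=2$. \\
Now $b_s$ sends $g_1+g_2$ to $g_1+g_2+t_1+t_2$, and so
$$
(b_s-1)\big((g_1+g_2)^{[2]}L\big)=\big((g_1+g_2)(t_1+t_2)+t_1^{[2]}+t_2^{[2]}+t_1t_2\big)L.
$$
Together with (\ref{eqn: half}) this gives
$$
\eta_{s_1}+\eta_{s_2}+g_2t_1L+g_1t_2L+t_1t_2L\sim0.
$$
As $s_1$ does not touch $k_2$, the elements $b_{c_1}$ and $b_{s_1}$ fix $g_2$. Parts (2) and (1) of Lemma~\ref{lem: step} then give $g_2t_1L\sim g_2\tau_{s_1}$. In the same way $g_1t_2L\sim g_1\tau_{s_2}$.

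It remains to show that $t_1t_2L\sim0$. Let $w$ be a vertex of $U$ that is not an end of the edge containing $s$. Since $B$ fixes $t_2$ and $\widetilde U$ is connected, parts (1) and (3) of Lemma~\ref{lem: step} give $t_1t_2L\sim t_2\tau_s\sim t_2\tau_w$. Finally $b_{c_2}$ fixes $\tau_w$, so $t_2\tau_w=(b_{c_2}-1)(g_2\tau_w)\sim0$.
\end{proof}

\begin{pro}
\label{pro: independent}
For distinct vertices $v,w$ of $U$ put $h_{v,w}=\eta_v+\iota\,a_{v_0}\tau_w$. Up to sign, the image of $h_{v,w}$ in $H_{14}(G_U)$ does not depend on $v$ and $w$.
\end{pro}
\begin{proof}
Let $k$ be a special letter held by some state of $\widetilde U$. The states of $\widetilde U$ that hold $k$ span a connected subgraph. Those that touch $k$ form either a path in the interior of an edge of $U$, or a star-shaped neighborhood of one vertex of $U$ containing no other vertex. As $U$ is $2$-connected, the states of $\widetilde U$ that do not touch $k$ also span a connected subgraph.

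Choose a state $s$ of $\widetilde U$ that holds $k$ and a state $u$ of $\widetilde U$ that does not touch $k$. Let $h(k)$ be the image of $\eta_s+\iota\,a_k\tau_u$ in $H_{14}(G_U)$. Up to sign, it is independent of $s$ by Lemma~\ref{lem: step}(4). It is independent of $u$ by Lemma~\ref{lem: step}(3) with $\xi=a_k$; note that this term occurs only when $p=2$. By Lemma~\ref{lem: relay}, $h(k_1)=\pm h(k_2)$ for consecutive special letters on an edge of $U$. As $U$ is connected, all the $h(k)$ agree up to sign. The image of $h_{v,w}$ is $\pm h(v_0)$.
\end{proof}

We can now combine this with the classes of the last section.

\begin{thm}[The mobile class]
\label{thm: mobile}
There are classes $h_U\in H_{14}(G_U,\F_p)$, one for each $2$-connected subgraph $U$ of $\Gamma$, such that: \\
(1) $h_U$ maps to $h_{U'}$ whenever $U\subseteq U'$. \\
(2) If $U_1,\dots,U_n$ are pairwise disjoint, then $\langle\Theta_n,h_{U_1}\cdots h_{U_n}\rangle\neq0$ in $\F_p$.
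\end{thm}
\begin{proof}
The classes $h_{v,w}$ come from $H_*(V)$, so we can pair them with $\Theta_n$ using Theorem~\ref{thm: Theta}. The mod $p$ reduction of $\theta_v$ is a sum of $13$ terms, in each of which the mod $p$ Bockstein is applied to one factor. Only the term in which it is applied to $\chi_{v_0}$ has the multidegree of $\eta_v$. Since $a_{v_0}$ has order $p$, this term is nonzero on $\eta_v$. Thus $\langle\theta_v,\eta_v\rangle\neq0$.

Take $2n$ distinct vertices $v^1,w^1,\dots,v^n,w^n$ and expand the product of the $h_{v^j,w^j}$ in $H_*(V)=\bigotimes_vH_*(V_v)$. Any term other than $\prod_j\eta_{v^j}$ has degree $13$ in one of the factors $H_*(V_{w^j})$. But each term of the restriction of $\Theta_n$ has degree $0$ or $14$ in every factor. Therefore
\begin{equation}
\label{eqn: pairing}
\Big\langle\Theta_n,\prod_{j=1}^nh_{v^j,w^j}\Big\rangle=\prod_{j=1}^n\langle\theta_{v^j},\eta_{v^j}\rangle\neq0.
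\end{equation}

By Proposition~\ref{pro: independent} and the case $n=1$ of (\ref{eqn: pairing}), the images of the $h_{v,w}$ for $v,w\in U$ span a line in $H_{14}(G_U)$ on which $\Theta_1$ is nonzero. Let $h_U$ be the element of this line with $\langle\Theta_1,h_U\rangle=1$. Then (1) is immediate, and (2) follows from (\ref{eqn: pairing}).
\end{proof}

\section{Exceptional Torsion of Arbitrary Order}
\label{section: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $n=p^r$ and let $\Omega$ be a set with $N=(p+3)^r$ elements. Take disjoint cycles of length $2(N-1)$, one for each $i\in\Omega$. Join each pair of cycles by two new edges, in such a way that every vertex lies on exactly one new edge. The result is a simple cubic graph $\Gamma$. Let $G=G(\Gamma)$.

For nonempty $I\subseteq\Omega$, let $U_I$ consist of the cycles indexed by $I$ and the edges between them. After one vertex is removed, each cycle is still connected and any two cycles are still joined. So $U_I$ is $2$-connected. By Lemma~\ref{lem: commute}, the subgroups $G_{U_I}$ form a commuting family on $\Omega$. By Theorem~\ref{thm: mobile}(1), the classes $h_I=h_{U_I}$ form a mobile class of degree $14$.

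Corollary~\ref{cor: iterate} now gives a class $\mathcal{P}\in H_{14n}(G,\Z/p^{r+1})$ whose reduction mod $p$ is $h_{i_1}\cdots h_{i_n}$ for distinct $i_1,\dots,i_n$. Pairing with $\mathcal{P}$ is a homomorphism
$$
H^{14n}(G,\Z)\to\Z/p^{r+1}.
$$
By Theorem~\ref{thm: mobile}(2), it sends $\Theta_n$ to an element that is nonzero mod $p$, that is, to a generator. Hence some multiple of $\Theta_n$ has order $p^{r+1}$.

By Proposition~\ref{pro: structure}(1) and Corollary~\ref{cor: upper}, $e_{\infty}(G)$ divides $p^2$. As $G$ is not abelian, $e_{\infty}(G)=p^2$ by Proposition~\ref{pro: basic}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: pairs}]
(1) By Theorem~\ref{thm: main} there is a $p$-group $G$ with $e_{\infty}(G)=p^2$ and $e(G)\geq p^j$. Let $H\leq G$ be minimal subject to $e(H)\geq p^j$. A subgroup $H'$ of index $p$ in $H$ has $e(H')\leq p^{j-1}$, so $e(H)=p^j$ by Proposition~\ref{pro: basic}(2). Also $e_{\infty}(H)$ divides $p^2$. By Proposition~\ref{pro: basic}(3), the group $P=H\times\Z/p^i$ has $e_{\infty}(P)=p^i$ and $e(P)=p^j$.

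(2) Suppose that $(a,b)$ satisfies the conditions. For each prime $p$, the $p$-parts of $a$ and $b$ are realized by a cyclic $p$-group if they are equal, and by part (1) otherwise. The direct product of these groups realizes $(a,b)$.

Conversely, let $a=e_{\infty}(G)$ and $b=e(G)$, so that $a$ divides $b$. Suppose that $p^2$ does not divide $a$, and let $P$ be a Sylow $p$-subgroup of $G$. Then $e_{\infty}(P)$ divides $a$, and hence divides $p$. By Proposition~\ref{pro: basic}(4), $e(P)=e_{\infty}(P)$ divides $a$. By Proposition~\ref{pro: basic}(2), $b$ divides $[G:P]\,a$. So $p$ does not divide $b/a$.
\end{proof}

\section{Comments on Degrees and on Browder's Theorem}
\label{section: comments}

\subsection{Degrees and orders}

Moravec \cite{Mo} proved that for all positive integers $n$ and $m$ there is a positive integer $N_n(m)$ that annihilates $H_i(G,\Z)$ for $1\leq i\leq n$ and for every finite group $G$ of exponent dividing $m$. Since $H^{i+1}(G,\Z)\cong H_i(G,\Z)$ for $i\geq1$, the degree in Theorem~\ref{thm: main} has to grow with $r$.

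In the other direction, Theorem~\ref{thm: main} shows that Moravec's constants must grow at least linearly in $n$, even for groups of class two. Let $m=p$ for odd $p$ and $m=4$ for $p=2$. If $n\geq14p$, choose $r$ with $14p^r\leq n<14p^{r+1}$. Then
$$
N_n(m)\geq p^{r+1}>n/14.
$$

The graph in Section~\ref{section: proofs} has $3N(N-1)$ edges, and each word has at most $49$ letters. So the group in Theorem~\ref{thm: main} satisfies $\log_p|G|\leq C(p+3)^{2r}$ for an absolute constant $C$. We have not tried to optimize this bound or the number $14$.

\subsection{Browder's theorem}

Let $X$ be a connected, finite dimensional, free $G$-CW-complex such that $G$ acts trivially on $H_*(X,\Z)$. Let $s(X)$ be the number of positive degrees in which this homology is nonzero. Browder's theorem \cite{Br2} implies that $|G|$ divides $e(G)^{s(X)}$. Pakianathan and Rogers \cite{PR} left open whether $e(G)$ may be replaced here by $e_{\infty}(G)$. Theorem~\ref{thm: main} shows that this cannot be done by comparing the two exponents. Nevertheless it is true, as a short consequence of a theorem of Carlson.

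\begin{pro}
With $X$ as above, $|G|$ divides $e_{\infty}(G)^{s(X)}$.
\end{pro}
\begin{proof}
By Proposition~\ref{pro: basic}(1) it is enough to treat a Sylow $p$-subgroup $P$. Let $t$ be the largest rank of an elementary abelian subgroup of $P$. Browder's theorem applied to such a subgroup gives $t\leq s(X)$.

By Quillen \cite{Qu}, $H^*(P,\F_p)$ has a homogeneous system of parameters with $t$ elements. After raising them to a large $p$-power, we may assume that they are reductions of integral classes $\xi_1,\dots,\xi_t$, in degrees so large that $e_{\infty}(P)\xi_j=0$. Carlson \cite{Ca} proved that $|P|$ divides the product of the orders of the members of any such integral system of parameters. So $|P|$ divides $e_{\infty}(P)^t$.
\end{proof}

\appendix
\section{The Deleted Product of a Complete Graph}

Here we prove Lemma~\ref{lem: deleted}. The complex $D_I$ is the discretized configuration space studied by Abrams \cite{Ab}, and the case of two points is treated in \cite{FH}. We make no claim of novelty for the lemma and include a proof for completeness.

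Define $\overline D_I$ in the same way as $D_I$, but using all faces of the full simplex on $I$. B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS} proved that the $p$-fold deleted product of an $M$-dimensional simplex is $(M-p)$-connected. As $|I|\geq p+3$, the complex $\overline D_I$ is simply connected. It has the same $1$-skeleton as $D_I$, so $D_I$ is connected.

The $2$-cells of $\overline D_I$ that are not in $D_I$ are the products of one triangle with $p-1$ vertices. Their boundaries therefore span $H_1(D_I,\F_p)$. Such a boundary is a loop in which the $j$th point runs around an oriented triangle $\Delta$, while the other points rest at distinct vertices outside $\Delta$.

The class of this loop does not depend on where the other points rest. Indeed, if one of them is moved along an edge to a vacant vertex outside $\Delta$, then the two loops cobound three squares of $D_I$. There are at least $p$ vertices outside $\Delta$ and only $p-1$ resting points, so any two placements are connected by such steps. Call the class $\gamma_j(\Delta)$.

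If $\Delta$ runs over the four oriented faces of a tetrahedron, then the classes $\gamma_j(\Delta)$ sum to zero, since the resting points can be placed outside the tetrahedron. The full simplex is acyclic, so $H_1(K_I,\F_p)$ is generated by the boundaries of the oriented triangles subject only to these relations. Hence $\partial\Delta\mapsto\gamma_j(\Delta)$ defines a linear map $H_1(K_I,\F_p)\to H_1(D_I,\F_p)$ for each $j$.

Together these maps give a surjection $H_1(K_I,\F_p)^p\to H_1(D_I,\F_p)$. Its composite with the map induced by the $p$ projections is the identity. So both maps are isomorphisms, and the lemma is proved.

\end{document}
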